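\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate,1]{label={\rm (\alph*)}}
\newcommand{\g}{\mathfrak g}\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}\newcommand{\fh}{\mathfrak h}\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}\newcommand{\fn}{\mathfrak n}\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}\newcommand{\fr}{\mathfrak r}\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}\newcommand{\fz}{\mathfrak z}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\conv}{conv}\DeclareMathOperator{\cone}{cone}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
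\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}
\title{The classification of causal symmetric spaces and of their orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A symmetric space is called causal if it carries an invariant field of pointed generating closed convex cones. We classify the simply connected causal symmetric spaces, with no assumption on the transvection group or on the cones. Their transvection algebras are semidirect sums of a two-step nilpotent and a reductive Lie algebra, and are built from symplectic modules of convex type and their duals. We also determine all invariant cone fields on these spaces and give a necessary and sufficient condition for such a field to define a global order.

This extends the known results for reductive groups, for group manifolds, for elliptic and hyperbolic cones, and for Lorentzian metrics.
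\end{abstract}

\section{Introduction}

This paper is concerned with the following classification problem. Let $(\g,\tau)$ be a finite-dimensional real symmetric Lie algebra, and write $\g=\fh\oplus\fq$ for the decomposition into the eigenspaces of $\tau$ for $1$ and $-1$. A pointed generating closed convex cone $C\subset\fq$ which is invariant under $e^{\ad\fh}$ defines an invariant cone field on the simply connected symmetric space $M=G/H$, and $M$ is then called \emph{causal}. We want to find all causal symmetric spaces, all cones $C$ on each of them, and those cones for which the causal curves generate a closed partial order on $M$.

Causal symmetric spaces generalize Minkowski, de Sitter and anti-de Sitter space. They are the natural setting for holomorphic discrete series, Hardy spaces and spherical Laplace transforms (cf.\ \cite{HO97}), and they serve as model spacetimes in Algebraic Quantum Field Theory (cf.\ \cite{NO21,MNO23}).

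The spaces and their cones are understood in four situations. The irreducible semisimple spaces were classified by \'Olafsson \cite{Ol91}; we refer to \cite{HO97} for their theory and to \cite{MNO23} for reductive groups. Group manifolds correspond to Lie algebras with invariant cones, which were described by Spindler \cite{Sp88} and classified by Neeb \cite{Ne94}. Kr\"otz and Neeb \cite{KN96} developed a structure theory for arbitrary $\g$, and classified the cones, under the hypothesis that the interior of $C$ consists of hyperbolic elements. By duality this also covers elliptic cones. Finally, Cahen and Wallach \cite{CW70} classified the Lorentzian symmetric spaces. Their list already contains indecomposable spaces whose cones are neither elliptic nor hyperbolic. On the other hand, a causal symmetric space need not have an invariant metric, or even an invariant volume (Example \ref{ex:mixed}). To our knowledge, the general case has remained open.

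Our first main result, the Classification Theorem \ref{thm:class}, settles it. The point is that a Cartan subspace and a root decomposition need not be assumed: they are forced by the existence of a cone, and every root turns out to be real or purely imaginary. The transvection algebra then has the form $(V\oplus\fz)\rtimes\fl$, where $\fl$ is reductive, $\fz$ is the center, and $[V,V]\subset\fz$. The module $V$ is the sum of a symplectic module of convex type and the dual of another one. Theorem \ref{thm:cones} describes all cones by their intersections with a Cartan subspace.

For group manifolds, the question of global orders goes back to Vinberg \cite{Vi80}. It was answered by Ol'shanski\u\i\ \cite{Ol82} for simply connected simple groups (see also \cite{Ne90}) and by Gichev \cite{Gi95} for all simply connected groups. Hyperbolic cones in semisimple spaces always define orders (cf.\ \cite{La94,HO97}). Our second main result, the Order Theorem \ref{thm:order}, gives a criterion for every simply connected causal symmetric space. The only obstructions come from hermitian factors of non-tube type, and each of these enters through a single linear functional.

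Section \ref{sec:prelim} recalls the irreducible case and introduces the data used in the classification. The spaces and cones are classified in Section \ref{sec:structure}, and orders are treated in Section \ref{sec:order}.

\subsection*{Notation}
\begin{itemize}
\item If $\tau$ preserves a vector space $E$, then $E^\pm$ denotes its $(\pm1)$-eigenspace in $E$.
\item A \emph{cone} is always closed and convex. Its interior is $C^\circ$ and its dual cone is $C^\star$.
\item $G$ is the simply connected group with Lie algebra $\g$, and $H$ is the closed connected subgroup with Lie algebra $\fh$. We write $h.X$ for $\Ad(h)X$.
\end{itemize}

\section{Symmetric Lie algebras and invariant cones}\label{sec:prelim}

In this section we collect the facts on semisimple spaces that we need, and we construct the Lie algebras that occur in the classification.

A symmetric Lie algebra $(\g,\tau)$ with $\fq\neq0$ is a \emph{transvection algebra} if $\fh=[\fq,\fq]$ and $\fh$ acts faithfully on $\fq$. Transvection algebras correspond bijectively to simply connected symmetric spaces of positive dimension (cf.\ \cite{Lo69}). A \emph{causal cone} is a pointed generating $H$-invariant cone in $\fq$, and $(\g,\tau)$ is \emph{causal} if it has one.

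\subsection{Irreducible symmetric Lie algebras}

We call $(\fs,\tau)$ \emph{irreducible} if $\fs$ is semisimple, $\fq\ne0$, and $\fs$ has no non-trivial $\tau$-invariant ideal. It is then a transvection algebra. Fix a Cartan involution $\theta$ commuting with $\tau$, with Cartan decomposition $\fs=\fk\oplus\fp$. We say that $\fs$ is \emph{Riemannian} if $\fh\subset\fk$. In this case $\fq\subset\fk$ or $\fq\subset\fp$.

We distinguish two \emph{types}:
\[\text{elliptic: }\ \fq_*:=\fq\cap\fk,\ \varepsilon:=i,\qquad\qquad
\text{hyperbolic: }\ \fq_*:=\fq\cap\fp,\ \varepsilon:=1 .\]
An element $Z\in\fq_*$ is \emph{cone-generating} if $\ad Z$ has the eigenvalues $0,\pm\varepsilon$ and the kernel $(\fh\cap\fk)+\fq_*$. The choice of such an element assigns a type to $\fs$. If $\fs$ is Riemannian, we put $Z:=0$ and assign the type for which $\fq_*=\fq$.

Let $\fa\subset\fq_*$ be maximal abelian. Then $Z\in\fa$ and $\fq=\fa+[\fh,\fa]$. The roots of $\fa$ in $\fs_\C$ have the form $\varepsilon\alpha$ with $\alpha\in\fa^*$. Let $\Sigma^+$ be the set of those $\alpha$ with $\alpha(Z)=1$, and let $\cW$ be generated by the reflections in those with $\alpha(Z)=0$. With the coroots $\alpha^\vee\in\fa$, we put
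\[c_{\min}:=\cone\{\alpha^\vee:\alpha\in\Sigma^+\},\qquad c_{\max}:=\{X\in\fa:(\forall\alpha\in\Sigma^+)\ \alpha(X)\ge0\}.\]
Let $\pr:\fq\to\fa$ be the orthogonal projection for the Killing form.

\begin{thm}\label{thm:irr}
Let $(\fs,\tau)$ be irreducible.
\begin{enumerate}
\item Every causal cone contains a cone-generating element in its interior.
\end{enumerate}
Suppose now that $Z$ is cone-generating, or that $\fs$ is Riemannian and $Z=0$.
\begin{enumerate}[resume]
\item Every element of $\cW$ is induced by an element of $H$. Both $\fa^\cW$ and the space of $(\fh\cap\fk)$-fixed vectors in $\fq_*$ equal $\R Z$, and $Z\in c_{\min}\subset c_{\max}$.
\item $\pr(H.X)\subset\conv(\cW.X)+c_{\min}$ for all $X\in c_{\max}$.
\item For $\alpha\in\Sigma^+$ there is $Y\in\fh$ with $\cosh(t\ad Y)X=X+\frac12(\cosh t-1)\alpha(X)\alpha^\vee$ for all $X\in\fa$ and $t\in\R$.
\item If $D$ is a causal cone containing $Z\ne0$, then $D\cap\fa\subset c_{\max}$ and $D^\circ=H.(D^\circ\cap\fa)$. If $\fs$ is Riemannian, then $\fq=H.\fa$.
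\end{enumerate}
\end{thm}
\begin{proof}
For non-Riemannian $\fs$ we refer to \cite[Chs.\ 1, 3, 4]{HO97}. The two types are exchanged by passing to the $c$-dual $\fh+i\fq$. The Riemannian statements are classical, (c) being Kostant's convexity theorem \cite{Ko73}.
\end{proof}

\subsection{Spindler's construction with an involution}

A \emph{datum} $(\fl,V,\fz,\beta)$ consists of
\begin{enumerate}
\item a reductive symmetric Lie algebra $\fl=\fc\oplus\fs_1\oplus\dots\oplus\fs_m$ with center $\fc\subset\fl^-$ and irreducible ideals $\fs_j=\fh_j\oplus\fq_j$, which we call its \emph{factors},
\item an $\fl$-module $V$ with an involution $\tau$ such that $\tau(x.v)=\tau(x).\tau(v)$,
\item a vector space $\fz$ and an $\fl$-invariant skew-symmetric bilinear map $\beta:V\times V\to\fz$ with $\beta(V^+,V^+)=\beta(V^-,V^-)=0$.
\end{enumerate}
Following Spindler \cite{Sp88}, we endow $\g(\fl,V,\fz,\beta):=V\oplus\fz\oplus\fl$ with the bracket
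\[[(v,z,x),(v',z',x')]=(x.v'-x'.v,\ \beta(v,v'),\ [x,x']).\]
Setting $\tau=-1$ on $\fz$ makes it a symmetric Lie algebra with $\fh=V^+\oplus\fl^+$ and $\fq=V^-\oplus\fz\oplus\fl^-$. We let an element $X$ of this algebra act on $V$ through its $\fl$-component. For $f\in\fz^*$ and $X\in\fq$ we put
\[\Omega:=f\circ\beta,\qquad Q_X(v,w):=\Omega(X.v,w)\quad(v,w\in V^+).\]
The form $Q_X$ is symmetric, and $X^2$ is symmetric with respect to $Q_X$.

\begin{definition}\label{def:causal}
A \emph{marking} of a datum consists of a cone-generating element $Z_j$ in every non-Riemannian factor, a functional $f\in\fz^*$, and an element $X_0=A+\sum_jt_jZ_j$ with $A\in\fc$ and $t_j>0$, such that:
\begin{enumerate}[label={\rm (M\arabic*)}]
\item $X_0$ acts invertibly on $V$, and $Q_{X_0}$ is positive definite.
\item $V=V_e\oplus V_h$ for $\tau$-invariant submodules $V_e$ and $V_h$. The hyperbolic factors annihilate $V_e$ and the elliptic factors annihilate $V_h$. The center $\fc$ acts semisimply, with imaginary spectrum on $V_e$ and with real spectrum on $V_h$.
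\end{enumerate}
The datum is \emph{causal} if it has a marking, $\fc$ acts faithfully on $V$, and either $\fz\neq0$ or some factor is non-Riemannian.
\end{definition}

Given a marking, we put $\fa:=\fz\oplus\fc\oplus\bigoplus_j\fa_j$, $\cW:=\prod_j\cW_j$ and $\Sigma^+:=\bigcup_j\Sigma_j^+$. Let $\pr:\fq\to\fa$ be the projection which vanishes on $V^-$ and is the orthogonal one on each $\fq_j$.

By (M2), $\fa$ acts semisimply on $V$, and each weight is real or imaginary. By (M1), we can write each weight as $\pm\alpha$ or $\pm i\alpha$ with $\alpha\in\fa^*$ and $\alpha(X_0)>0$. Let $\Sigma_V$ be the set of these $\alpha$. We obtain a $\tau$-invariant $\beta$-orthogonal decomposition
\begin{equation}\label{eq:weights}
V=\bigoplus_{\alpha\in\Sigma_V}V_\alpha,\qquad X.v=\frac{\alpha(X)}{\alpha(X_0)}\,X_0.v\quad\text{for } X\in\fa,\ v\in V_\alpha .
\end{equation}
We define the $\cW$-invariant cones
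\begin{align*}
C_{\max}&:=\{X\in\fa:(\forall\alpha\in\Sigma^+\cup\Sigma_V)\ \alpha(X)\ge0\},\\
C_{\min}&:=\cone\big(\{\alpha^\vee:\alpha\in\Sigma^+\}\cup\{\beta(X_0.v,v):v\in V^+\}\big).
\end{align*}
By \eqref{eq:weights}, we have $\beta(X.v,v)\in C_{\min}$ for all $X\in C_{\max}$ and $v\in V^+$. A pointed generating $\cW$-invariant cone $B\subset\fa$ is called \emph{adapted} if $C_{\min}\subset B\subset C_{\max}$.

\begin{lem}\label{lem:datum}
For a causal datum, $\g(\fl,V,\fz,\beta)$ is a transvection algebra with maximal nilpotent ideal $V\oplus\fz$ and center $\fz$. Adapted cones exist for every marking.
\end{lem}
\begin{proof}
We have $\fl^+=[\fl^-,\fl^-]$, and $\fl^+$ acts faithfully on $\fl^-$. Since $X_0$ maps $V^\pm$ bijectively onto $V^\mp$, we obtain a transvection algebra. The radical is $V+\fz+\fc$, and $\fc$ acts faithfully and semisimply on $V$. Hence $V+\fz$ is the maximal nilpotent ideal. The center lies in this ideal and commutes with $X_0$, so it equals $\fz$.

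The cone $\{X\in\fl^-:Q_X\ge0\}$ is invariant under $e^{\ad\fl^+}$ and contains $X_0$. By Theorem \ref{thm:irr}(d), it contains $\alpha^\vee$ for all $\alpha\in\Sigma^+$. By \eqref{eq:weights}, every element of $\Sigma_V$ is therefore non-negative on these coroots. Together with Theorem \ref{thm:irr}(b), this gives $C_{\min}\subset C_{\max}$.

If $\fz\ne0$, we may assume that $f\neq0$, and we choose $\zeta\in\fz$ with $f(\zeta)>0$. Otherwise let $\zeta:=0$. Then $X_1:=\zeta+X_0$ is a $\cW$-fixed interior point of $C_{\max}$. Endow $\fc$ with a scalar product and $\fa_j$ with the positive definite multiple $\pm\kappa$ of the Killing form. The functional $f+(A,\cdot)+\sum_j(Z_j,\cdot)$ is positive on $X_1$ and on a compact set generating $C_{\min}$. This set and a small $\cW$-invariant ball around $X_1$ generate an adapted cone.
\end{proof}

\section{The structure of causal symmetric Lie algebras}\label{sec:structure}

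We now show that every causal transvection algebra comes from a causal datum. In Sections \ref{sec:nil} and \ref{sec:cartan}, $(\g,\tau)$ is a transvection algebra and $C$ is a causal cone. We write $\fr$ for the radical, $\fu$ for the maximal nilpotent ideal and $\fz$ for the center of $\g$. We let $f\in\fz^*$ be the restriction of an interior point of $C^\star$.

\subsection{The maximal nilpotent ideal}\label{sec:nil}

The first two lemmas adapt an argument which is well known for invariant cones in Lie algebras (cf.\ \cite[Ch.\ VII]{Ne00}).

\begin{lem}\label{lem:unip}
Let $N\neq0$ be an endomorphism of $\fq$ with $N^3=0$ and $e^{\R N}C=C$. Then $N^2X\in C\setminus\{0\}$ for all $X\in C^\circ$.
\end{lem}
\begin{proof}
We have $N^2C\subset C$ because $N^2=\lim_{t\to\infty}2t^{-2}e^{tN}$. If $N^2$ annihilates an interior point, then $N^2\fq\subset C\cap-C=0$. In this case $X+\R NX\subset C$ for all $X\in C$, which forces $N=0$.
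\end{proof}

\begin{lem}\label{lem:twostep}
We have $[\fu,\fu]\subset\fz\subset\fq$. For $X\in C^\circ$ and $0\ne v\in\fu^+$, we have $[[X,v],v]\in(C\cap\fz)\setminus\{0\}$. In particular, $Q_X(v,w):=f([[X,v],w])$ is a scalar product on $\fu^+$.
\end{lem}
\begin{proof}
Let $\fb$ be a $\tau$-invariant abelian ideal. For $Y\in\fb^+$ we have $(\ad Y)^2=0$, so $Y=0$ by Lemma \ref{lem:unip}. Hence $\fb\subset\fq$ and $[\fq,\fb]\subset\fb^+=0$. As $\fq$ generates $\g$, the ideal $\fb$ is central. Taking $\fb=\fz$ gives $\fz\subset\fq$.

If $\fu$ had nilpotency class $n\ge3$, the $(n-1)$-st term of its lower central series would be a $\tau$-invariant abelian ideal of $\g$ which is not central. Thus $[\fu,\fu]$ is abelian, and hence central. It follows that $Q_X$ is symmetric. The remaining assertions follow from Lemma \ref{lem:unip} for $N=\ad v|_\fq$.
\end{proof}

\begin{prop}\label{prop:split}
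There is a datum with $\g=\g(\fl,V,\fz,\beta)$ and $\fu=V\oplus\fz$, such that $\fc$ acts faithfully on $V$ and $V$ contains no non-zero $\fl$-fixed vector.
\end{prop}
\begin{proof}
\textbf{Step 1:} Choose a $\tau$-invariant Levi complement $\fs$ (cf.\ \cite[Prop.\ I.2]{KN96}), and let $\fr_0$ be its centralizer in $\fr$. Since $\fr\cap[\g,\g]=[\g,\fr]\subset\fu$, the ideal $\fr/\fu$ is central in $\g/\fu$, and $\fr^+\subset\fu$. Hence $\fr=\fr_0^-+\fu$. Choose $A\in\fr_0^-$ on which no non-zero weight of $\fr/\fu$ in $(\fu/\fz)_\C$ vanishes. Let $\fn$ be the generalized kernel of $\ad A$ in $\fr_0$. It is a $\tau$-invariant subalgebra containing $A$ and $\fz$, and $\fr=\fn+\fu$.

Put $\fu_0:=\fn\cap\fu$. Then $\fu_0/\fz$ consists of the $\fs$-fixed vectors in the generalized kernel of $A$ in the $(\g/\fu)$-module $\fu/\fz$. So $\fu_0$ is an ideal of $\g$. By the choice of $A$, every element of $\g$ acts nilpotently on it.

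\textbf{Step 2:} We claim that $\fu_0=\fz$. Let $X\in C^\circ$ and $T:=(\ad X)^2$. As $[\fu,\fu]$ is central, we have $[Tv,w]=[v,Tw]$ for $v,w\in\fu$. The restriction of $T$ to $\fu_0^+$ is therefore symmetric for $Q_X$. It is also nilpotent, and so it vanishes. For $w\in\fu_0^-$ and $v:=[X,w]\in\fu_0^+$ we obtain
\[Q_X(v,v)=f([Tw,v])=f([w,Tv])=0 .\]
Thus $\fu_0^-$ commutes with $C^\circ$, which generates $\g$, and so $\fu_0^-=\fz$. For $v\in\fu_0^+$ we now have $[X,v]\in\fz$. Hence $Q_X(v,v)=0$, and $v=0$.

\textbf{Step 3:} We have $\fn^+\subset\fu_0^+=0$, so the subalgebra $\fn$ lies in $\fq$ and is abelian. Write $\fn=\fz\oplus\fc$, and put
\[\fl:=\fc\oplus\fs,\qquad V:=[\fs,\fu]\oplus(\ad A)^{\dim\g}(\fr_0\cap\fu).\]
Then $V$ is a $\tau$-invariant $\fl$-submodule of $\fu$ without non-zero fixed vectors, and it is complementary to $\fu_0=\fz$. An element of $\fc$ annihilating $V$ is central, hence zero. Finally, $\fl\cong\g/\fu$ is generated by $\fl^-$, so $\fs$ is a direct sum of irreducible factors. We let $\beta$ be the restriction of the bracket to $V$.
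\end{proof}

\subsection{Cartan subspaces and weights}\label{sec:cartan}

Fix any decomposition with the properties of Proposition \ref{prop:split}. We put $\fq':=\fz\oplus\fl^-$ and $C':=C\cap\fq'$. A submodule of $V$ contained in $V^-$ is annihilated by $\fl^-$, hence by $\fl$. Therefore
\begin{equation}\label{eq:nosub}
V^-\text{ contains no non-zero $\fl$-submodule.}
\end{equation}

\begin{lem}\label{lem:slice}
The form $\Omega$ is symplectic, and every $X\in C^\circ$ maps $V^+$ bijectively onto $V^-$. We have $C^\circ=e^{\ad V^+}(C^\circ\cap\fq')$, and the projection along $V^-$ maps $C$ onto $C'$.
\end{lem}
\begin{proof}
The radical of $\Omega$ is a $\tau$-invariant submodule. It meets $V^+$ trivially because $Q_X$ is definite, so it vanishes by \eqref{eq:nosub}. The isotropic subspaces $V^\pm$ are therefore Lagrangian, and the injective map $X:V^+\to V^-$ is bijective.

If $w$ is the $V^-$-component of $X$, then that of $e^{\ad v}X$ is $w-X.v$. This vanishes for a suitable $v\in V^+$, which proves the formula for $C^\circ$. The formula shows that $C$ is invariant under the automorphism which is $-1$ on $V$ and $1$ on $\fz\oplus\fl$. The last assertion follows by convexity.
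\end{proof}

In particular, $C'$ is pointed and generating in $\fq'$. Let $C_j$ be the closure of its projection to $\fq_j$.

\begin{lem}\label{lem:factors}
If $\fs_j$ is not Riemannian, then $C\cap\fq_j$ and $C_j$ are causal cones of $\fs_j$.
\end{lem}
\begin{proof}
Let $0\ne Y\in\fh_j\cap\fp_j$. Then $\ad Y$ is non-zero and diagonalizable on $\fq'$, and its spectrum is symmetric because $\theta Y=-Y$. Let $a>0$ be its largest eigenvalue and $E_Y\subset\fq_j$ the eigenspace. The projection onto $E_Y$ is $\lim_{t\to\infty}e^{-ta}e^{t\ad Y}$, so it preserves $C'$. Hence the span of $C\cap\fq_j$ contains the $\fh_j$-module $E$ generated by all the $E_Y$.

As $\theta E_Y=E_{-Y}$, the space $E$ is $\theta$-invariant, and so $\fq_j=E\oplus E^\perp$ for the Killing form. Since $[E,E^\perp]\subset\fh_j$ is orthogonal to $\fh_j$, it vanishes. Thus $E+[E,E]$ is a $\tau$-invariant ideal, and $E=\fq_j$. This shows that $C\cap\fq_j$ is generating.

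The $\fl^+$-module $\fq'$ is self-dual, so the same argument applies to $(C')^\star$. It shows that $C_j^\star=(C')^\star\cap\fq_j^*$ is generating, i.e.\ that $C_j$ is pointed.
\end{proof}

By Theorem \ref{thm:irr}(a), every non-Riemannian factor contains a cone-generating element $Z_j\in C$. For any such choice, we define $\fa$ and $\cW$ as in Section \ref{sec:prelim}. The $\fq_j$-component of an element of $C^\circ\cap\fq'$ lies in $C_j^\circ$. So Lemma \ref{lem:slice} and Theorem \ref{thm:irr}(e) give
\begin{equation}\label{eq:conj}
C^\circ=H.(C^\circ\cap\fa).
\end{equation}

\begin{prop}\label{prop:marking}
The datum $(\fl,V,\fz,\beta)$ is causal. It has a marking, with the given $f$, for which $Z_j$ is an interior point of $C\cap\fq_j$ in every non-Riemannian factor and $X_0$ is the $\fl$-component of a point of $C^\circ\cap\fa$.
\end{prop}
\begin{proof}
\textbf{Step 1:} Choose the $Z_j$ as stated. The set $C^\circ\cap\fa$ is non-empty, convex and $\cW$-invariant. It therefore meets $\fa^\cW=\fz+\fc+\sum_j\R Z_j$ in a non-empty open subset. In this subset we choose a point $\zeta+X_0$, with $\zeta\in\fz$ and $X_0=A+\sum_jt_jZ_j$, on which no non-zero weight of $\fa^\cW$ in $V_\C$ vanishes. Then $t_j>0$ by Theorem \ref{thm:irr}(e), and $Q_{X_0}$ is positive definite.

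\textbf{Step 2:} We show that the generalized kernel $N$ of $X_0$ in $V$ is zero. By the choice of $X_0$, the semisimple operators $Z_j$ annihilate $N$.

Let $\fs_j$ be non-Riemannian and $v\in N^+$. For $Y\in C\cap\fq_j$, the form $Q_Y$ is positive semidefinite. The linear function $Y\mapsto Q_Y(v,v)$ on $\fq_j$ vanishes at the interior point $Z_j$ of this cone, so it vanishes identically. For $Y\in C\cap\fq_j$ we conclude that $\Omega(Y.v,V^+)=Q_Y(v,V^+)=0$, and hence that $Y.v=0$. Thus $\fs_j$ annihilates $N^+$. By Lemma \ref{lem:slice}, we have $N^-=X_0.N^+=A.N^+$, so $\fs_j$ annihilates $N$.

The center $\fc$ and the Riemannian factors commute with $X_0$. Hence $N$ is an $\fl$-submodule, on which $X_0$ acts as $A$. On $N^+$, the operator $X_0^2$ is nilpotent and symmetric for $Q_{X_0}$. So $A.N^-=X_0^2.N^+=0$, and $N^-=A.N$ is an $\fl$-submodule. Now \eqref{eq:nosub} gives $N^-=0$, and then $N^+=0$. This proves (M1).

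\textbf{Step 3:} Let $X\in C^\circ\cap\fa$. Then $X^2$ is diagonalizable over $\R$ on $V^+$, being symmetric for $Q_X$, and hence also on $V^-=X.V^+$. If $X$ is close to $\zeta+X_0$, it is invertible on $V$ and therefore semisimple. So $\fa$ acts semisimply on $V$. Every weight $\gamma$ is non-zero by Step 2, and $\gamma^2$ is real on an open subset of $\fa$. Thus $\gamma$ is either real or imaginary. Let $V_h$ and $V_e$ be the corresponding $\tau$-invariant subspaces of $V$.

The sum of a non-zero real and a non-zero imaginary functional is not a weight. Therefore the root spaces of an elliptic factor annihilate $(V_h)_\C$ and preserve $(V_e)_\C$, and conversely for a hyperbolic factor. As $(\fs_j)_\C$ is generated by its root spaces, (M2) follows.

Finally, suppose that $\fz=0$ and that all factors are Riemannian. Then $V=0$ by Lemma \ref{lem:slice}, so $\fc=0$ and $\fa^\cW=0$. This is impossible because $0\notin C^\circ$.
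\end{proof}

\subsection{The classification}

\begin{thm}[Classification of the cones]\label{thm:cones}
Let $\g=\g(\fl,V,\fz,\beta)$ for a causal datum.
\begin{enumerate}
\item For every marking and every adapted cone $B\subset\fa$, the set
\[C_B:=\{X\in\fq:\pr(H.X)\subset B\}\]
is the unique causal cone whose intersection with $\fa$ is $B$. We have $C_B=\overline{H.B}$ and $\pr(C_B)=B$.
\item Every causal cone is of this form.
\end{enumerate}
\end{thm}
\begin{proof}
(a) The set $C_B$ is an $H$-invariant cone. Every element of $H$ has the form $\exp(v)h$ with $v\in V^+$ and $h\in\prod_jH_j$. For $X\in B$ and $v':=h^{-1}.v$, Theorem \ref{thm:irr}(c) gives
\[\pr\big(e^{\ad v}h.X\big)=\pr(h.X)+\tfrac12\beta(X.v',v')\in\conv(\cW.X)+C_{\min}\subset B.\]
Hence $C_B\cap\fa=\pr(C_B)=B$. The span of $C_B$ contains $\fa+[\fh,\fa]=\fq$.

Let $X\in C_B\cap-C_B$, so that $\pr(H.X)=0$. Then $X$ has no component in $\fz+\fc$. Its $\fq_j$-component is orthogonal to $H_j.\fa_j$, which spans $\fq_j$. So $X\in V^-$, and $\beta(v,X)=\pr(e^{\ad v}X)=0$ for all $v\in V^+$. By (M1), this implies $X=0$. Thus $C_B$ is a causal cone.

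Any causal cone $C$ with $C\cap\fa=B$ contains the elements $Z_j\in C_{\min}$. By Lemma \ref{lem:datum}, the results of Section \ref{sec:cartan} apply to it, and \eqref{eq:conj} gives $C=\overline{H.B}$.

(b) Let $C$ be a causal cone and take the marking of Proposition \ref{prop:marking}. The cone $B:=C\cap\fa$ is pointed, generating and $\cW$-invariant. It contains the coroots of $\Sigma^+$ by Theorem \ref{thm:irr}(d), and the elements $\beta(X_0.v,v)$ by Lemma \ref{lem:twostep}. The elements of $\Sigma^+$ are non-negative on $B$ by Theorem \ref{thm:irr}(e), applied to $C_j$. Those of $\Sigma_V$ are non-negative on $B$ by \eqref{eq:weights}, because $Q_X\ge0$ for $X\in C$. So $B$ is adapted, and $C=C_B$ by (a).
\end{proof}

\begin{thm}[Classification Theorem]\label{thm:class}
The assignment $(\fl,V,\fz,\beta)\mapsto\g(\fl,V,\fz,\beta)$ induces a bijection from the isomorphism classes of causal data onto the isomorphism classes of causal transvection algebras, and thus onto those of simply connected causal symmetric spaces.
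\end{thm}
\begin{proof}
By Lemma \ref{lem:datum} and Theorem \ref{thm:cones}(a), a causal datum yields a causal transvection algebra. By Propositions \ref{prop:split} and \ref{prop:marking}, each of them arises in this way. By Lemma \ref{lem:datum}, the datum is recovered from $(\g,\tau)$ as $(\g/\fu,\ \fu/\fz,\ \fz,\ [\cdot,\cdot])$.
\end{proof}

\begin{cor}
If $C$ is a causal cone of a transvection algebra and $X\in C^\circ$, then $\ad X$ is semisimple and each of its eigenvalues is real or purely imaginary.
\end{cor}
\begin{proof}
This holds for all $X\in\fa$, so it follows from \eqref{eq:conj}.
\end{proof}

The modules occurring in a causal datum can be taken from a known list. A symplectic module is \emph{of convex type} if some element $x$ of the Lie algebra has a positive definite Hamiltonian $v\mapsto\Omega(x.v,v)$. The $c$-dual $\fl^++i\fl^-$ of $\fl$ acts on $V_h^c:=V_h^++iV_h^-$ and preserves the real form $-i\Omega$.

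\begin{prop}\label{prop:convex}
Suppose that {\rm (M2)} holds. Then {\rm (M1)} holds if and only if the Hamiltonians of $X_0$ on $(V_e,\Omega)$ and of $iX_0$ on $(V_h^c,-i\Omega)$ are positive definite. In particular, both modules are of convex type for a causal datum.
\end{prop}
\begin{proof}
Assume (M1). The Hamiltonian of $X_0$ is $Q_{X_0}$ on $V_e^+$, and $V_e^+$ and $V_e^-=X_0.V_e^+$ are orthogonal for it. Its value on $X_0.v$ is $Q_{X_0}(-X_0^2.v,v)$. This is positive for $0\ne v\in V_e^+$, because $-X_0^2$ is symmetric with positive spectrum on $V_e^+$. The same argument applies to $V_h^c$.

Conversely, definiteness of the two Hamiltonians implies that $X_0$ is invertible and that $Q_{X_0}$ is positive definite on $V_e^+$ and on $V_h^+$. These subspaces are $Q_{X_0}$-orthogonal, because $X_0^2$ has disjoint spectra on them.
\end{proof}

\begin{rem}
The modules of convex type are classified in \cite{Ne94}; the list goes back to Satake \cite{Sa80}. They are orthogonal sums of simple ones, and on each simple summand at most one hermitian simple ideal acts non-trivially. As a module for this ideal, the summand is a multiple of the standard module of $\mathfrak{sp}(2n,\R)$, $\mathfrak{su}(p,q)$ or $\mathfrak{so}^*(2n)$, of an exterior power of the standard module of $\mathfrak{su}(1,n)$, or of a spin module of $\mathfrak{so}(2,n)$.
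\end{rem}

\begin{example}
The solvable causal transvection algebras are obtained as follows. Take vector spaces $\fc$ and $\fz\neq0$, functionals $\alpha_1,\dots,\alpha_n$ which span $\fc^*$ and lie in an open half-space, and signs $\delta_k=\pm1$. Take non-zero vector spaces $E_k$ with symmetric bilinear maps $b_k:E_k\times E_k\to\fz$, such that all $f\circ b_k$ are positive definite for one $f\in\fz^*$. Let $V$ be the $\beta$-orthogonal sum of the spaces $E_k\oplus E_k$, with $\tau(v,w)=(v,-w)$ and
\[A.(v,w)=\alpha_k(A)(\delta_kw,v),\qquad\beta\big((v,w),(v',w')\big)=b_k(w,v')-b_k(w',v).\]
By \eqref{eq:weights}, these are all causal data with $\fl=\fc$. The Cahen--Wallach spaces \cite{CW70} form the case $\dim\fc=\dim\fz=1$.
\end{example}

\begin{example}\label{ex:mixed}
(a) Let $n=p+q\ge3$ with $p,q\ge1$. Let $\fl=\mathfrak{su}(p,q)\oplus\mathfrak{sl}(n,\R)$, with fixed algebra $\mathfrak{so}(p,q)$ in both factors. The first factor acts on $V_e=\C^n$, where $\tau$ is complex conjugation, and the second acts on the $c$-dual module $V_h=\R^n\oplus(\R^n)^*$. With $\fz=\R$ and $\beta$ the sum of the two symplectic forms, we obtain a causal datum. None of its causal cones is elliptic or hyperbolic.

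(b) Let $\fl=\mathfrak{sl}(2,\R)$, $V=\R^2$ and $\fz=\R$, with $\tau$ induced by $\mathrm{diag}(1,-1)$. This gives the Jacobi algebra, whose causal structure also appears in \cite{NO21}. As $\fl^+$ acts on $\fq$ with non-zero trace, the symmetric space has no invariant volume.
\end{example}

\section{Global orders}\label{sec:order}

Let $C$ be a causal cone of $\g=\g(\fl,V,\fz,\beta)$, with the marking of Proposition \ref{prop:marking}, and let $M=G/H$ with base point $o$. Let $S\subset G$ be the closed semigroup generated by $H$ and $\exp C$. The pair $(M,C)$ is \emph{globally orderable} if $S\cap S^{-1}=H$. This means that $gH\le g'H:\Leftrightarrow g^{-1}g'\in S$ is a partial order. By the Trotter formula, $S$ contains $\exp(\fh+C)$. It is also invariant under $g\mapsto\tau(g)^{-1}$.

Let $\fs_j$ be a non-Riemannian elliptic factor. Then $\ad Z_j$ is a complex structure on $\fp_j$, so the simple ideals of $\fs_j$ are hermitian. Choose a maximal abelian subspace $\fb_j\subset\fq_j\cap\fp_j$, and let $\pi_j$ be the projection of $\fs_j$ onto the centralizer of $\fb_j$ along $[\fb_j,\fs_j]$. Let $\langle\cdot,\cdot\rangle$ be the multiple of the Killing form with $\langle Z_j,Z_j\rangle=1$. We define two functionals on $\fq_j$ by
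\[\mu_j:=\langle Z_j,\cdot\rangle,\qquad\nu_j:=\langle\pi_jZ_j,\cdot\rangle .\]
Let $I$ be the set of those $j$ for which $\fs_j$ is non-Riemannian, elliptic and not of tube type.

\begin{thm}[Order Theorem]\label{thm:order}
The pair $(M,C)$ is globally orderable if and only if, for every non-empty subset $J\subset I$, there exist $\lambda\in C^\star$ and numbers $c_j\ge0$ $(j\in J)$, not all zero, such that
\begin{equation}\label{eq:crit}
\lambda|_{\fq_j}=c_j\nu_j\quad\text{for all }j\in J.
\end{equation}
\end{thm}

The proof occupies the rest of this section.

\subsection{Reduction to the reductive case}

A piecewise smooth curve $g(t)H$ is \emph{causal} if $g^{-1}g'\in\fh+C$. Then $g(s)^{-1}g(t)\in S$ for $s\le t$, as one sees by approximating $g^{-1}g'$ by step functions. A \emph{return sequence} is a sequence of causal curves starting at $o$ whose endpoints converge to $o$. A sequence of curves with a common initial point is \emph{short} if their lengths tend to $0$. This does not depend on the Riemannian metric used.

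\begin{lem}\label{lem:return}
The pair $(M,C)$ is globally orderable if and only if every return sequence is short.
\end{lem}
\begin{proof}
Let $g\in S\cap S^{-1}$. Approximating $g$ and $g^{-1}$ by products of elements of $H\cup\exp C$ gives a return sequence whose curves come arbitrarily close to $g.o$. If it is short, then $g\in H$.

Conversely, let $S\cap S^{-1}=H$, and consider a return sequence with endpoints $b_n.o$, where $b_n\to1$. Suppose that it does not converge uniformly to $o$. After passing to a subsequence, the curves meet a small sphere around $o$ in points $a_n.o$ with $a_n\to a\notin H$. Since $a_n$ and $a_n^{-1}b_n$ lie in $S$, we get $a\in S\cap S^{-1}$, a contradiction. Now let $\varphi$ be a smooth function with $d\varphi(o)\in(C^\star)^\circ$. Near $o$, it satisfies $d\varphi(\xi)\ge\delta|\xi|$ on causal vectors for some $\delta>0$. So the lengths tend to $0$.
\end{proof}

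The lemma does not use that $M$ is simply connected, so global orderability passes to coverings. For a non-Riemannian hyperbolic factor, $\exp(C_j)H_j$ is a closed subsemigroup of the adjoint group whose unit group is $H_j$ (cf.\ \cite{La94}, \cite[Ch.\ 5]{HO97}). Writing $M_j$ for the simply connected space of $\fs_j$, we obtain:
\begin{equation}\label{eq:ncc}
\text{For non-Riemannian hyperbolic $\fs_j$, every return sequence in $(M_j,C_j)$ is short.}
\end{equation}

Let $L\subset G$ be the subgroup with Lie algebra $\fl$. We put $M_L:=L.o=\fc\times\prod_jM_j$ and $M':=\fz\times M_L$. The coordinates used in the next proof generalize the Rosen coordinates of a plane wave.

\begin{prop}\label{prop:reduce}
The pair $(M,C)$ is globally orderable if and only if $(M',C')$ is.
\end{prop}
\begin{proof}
The space $M'$ is a closed submanifold of $M$, and its causal curves are causal in $M$. This gives one implication. For the other, let $(\gamma_n)$ be a return sequence in $M$, and write its projection to $M_L$ as $\ell_n(t).o$ with $\ell_n(t)\in L$.

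Consider the map $\ell.o\mapsto\ell.V^+$ from $M_L$ to the Lagrangian Grassmannian of $(V,\Omega)$. Tangent vectors at a Lagrangian subspace are quadratic forms on it. The velocity of $\ell_n(t).V^+$ is a translate of a form $Q_X$ with $X\in C$, so it is positive semidefinite. The trace with respect to a compatible scalar product on $V$ is a closed one-form, the Maslov form, and it dominates the norm on semidefinite vectors. Its pull-back to the simply connected space $M_L$ is exact. Hence the curves $\ell_n(t).V^+$ form a short sequence. In particular, they are transversal to $V^-$ for large $n$.

If $V=V^-\oplus\ell.V^+$, then every point of $M$ over $\ell.o$ can be written uniquely as $\exp(w+\zeta)\ell.o$ with $w\in V^-$ and $\zeta\in\fz$, and $w,\zeta$ depend smoothly on the point. Write $\gamma_n=\exp(w_n+\zeta_n)\ell_n.o$. Since $V^-+\fz$ is abelian, causality means that
\[\xi_n:=(\ell_n^{-1}.w_n')^-+\zeta_n'+(\ell_n^{-1}\ell_n')^-\in C,\]
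where the superscript denotes the component in $\fq$. By Lemma \ref{lem:slice}, $(\zeta_n,\ell_n.o)$ is a return sequence in $M'$. So it is short, and we may choose the lifts $\ell_n$ to be short as well, with $\ell_n(0)=1$.

Lemma \ref{lem:slice} shows that $C$ is invariant under the reflection in $\fq'$. Thus some $\lambda\in(C^\star)^\circ$ vanishes on $V^-$, and $\int|\xi_n|\le\mathrm{const}\int\lambda(\xi_n)\to0$. As $\ell_n\to1$ uniformly, this implies $\int|w_n'|\to0$. Hence $(\gamma_n)$ is short.
\end{proof}

By Lemma \ref{lem:slice}, condition \eqref{eq:crit} is also the same for $C$ and for $C'$.

\subsection{Elliptic factors}

We fix a non-Riemannian elliptic factor and drop the index $j$, except in $C_j$. Let $K$ and $H_K$ be the connected subgroups with Lie algebras $\fk$ and $\fh\cap\fk$. The group $\Ad(H_K)$ is compact, and $\fq\cap\fp=H_K.\fb$.

By \eqref{eq:conj}, the cones $C'$ and $C_j$ are invariant under the Cartan involution $\theta$ of this factor, because $\theta$ fixes $\fa$. Averaging an interior point of $C_j^\star$ over $\theta$ and $H_K$ and using Theorem \ref{thm:irr}(b), we see that
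\begin{equation}\label{eq:mu}
\mu\in(C_j^\star)^\circ .
\end{equation}

For $Y\in\fq\cap\fp$, put $\mu_Y:=\mu\circ\cosh(\ad Y)^{-1}$. Call $Y\in\fb$ \emph{regular} if it has the same centralizer as $\fb$. For such $Y$ we have $\pi=\lim_{t\to\infty}\cosh(t\ad Y)^{-1}$. In particular, $\pi$ preserves $\fq\cap\fk$, and $\nu$ vanishes on $\fq\cap\fp$.

\begin{lem}\label{lem:sl2}
\begin{enumerate}
\item $\mu_Y-\nu\in C_j^\star$ for all $Y\in\fb$, and $\nu(Z)<1$.
\item There is $t_0>0$ with $\exp(t_0Z)\exp(Y)\in S$ for all $Y\in\fq\cap\fp$.
\item If $\fs$ is of tube type, then $\nu=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Y\in\fq\cap\fp$. Harish-Chandra's strongly orthogonal roots (cf.\ \cite[Ch.\ VIII, \S7]{He78}) provide commuting subalgebras with bases $Z_k\in\fk$ and $E_k,F_k\in\fp$, such that
\[[Z_k,E_k]=F_k,\qquad[F_k,Z_k]=E_k,\qquad[F_k,E_k]=Z_k,\qquad Y=\sum_ky_kE_k,\]
and such that $Z_*:=Z-\sum_kZ_k$ commutes with all of them. By collecting terms, we may assume that the $y_k$ are positive and distinct. The $y_kE_k$ are then the components of $Y$ in the eigenspaces of $(\ad[Z,Y])^2$. Since $[Z,Y]\in\fh$, we get $E_k\in\fq$. Hence $F_k=[Z,E_k]\in\fh$ and $Z_k\in\fq$. The elements $Z_*$ and $Z_k$ are mutually orthogonal.

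We have $e^{t\ad F_k}Z=Z+(\cosh t-1)Z_k+(\sinh t)E_k$. Letting $t\to\pm\infty$ and using $Z\in C$ and \eqref{eq:mu}, we obtain
\begin{equation}\label{eq:null}
Z_k\pm E_k\in C,\qquad\langle Z_k,\cdot\rangle\in C_j^\star .
\end{equation}

(a) Let $Y\in\fb$ be regular. Then $\pi Z=Z_*$, because $Z_*$ commutes with $Y$ and the $Z_k$ lie in the image of $\ad Y$. Hence $\nu(Z)=\langle Z_*,Z_*\rangle<1$. Moreover, $\cosh(\ad Y)^{-1}Z=Z_*+\sum_kZ_k/\cosh y_k$, so $\mu_Y-\nu\in C_j^\star$ by \eqref{eq:null}. For arbitrary $Y\in\fb$ this follows by continuity.

(b) Let $\vartheta_k(t):=\int_0^{ty_k}ds/\cosh s\le\pi/2$ and $g(t):=\exp\big(\sum_k\vartheta_k(t)Z_k\big)\exp(tY)$. The $\fq$-component of $g^{-1}g'$ is $\sum_ky_k(Z_k+E_k)\in C$, so $g(1)\in S$. The element $R:=\sum_k\vartheta_k(1)Z_k\in\fq\cap\fk$ has norm at most $\pi/2$ and commutes with $Z$. As $Z$ is an interior point of $C\cap\fq_j$, we have $t_0Z-R\in C$ for some $t_0$ independent of $Y$. Now multiply $g(1)$ on the left by $\exp(t_0Z-R)$.

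(c) The elements of non-maximal rank form a proper complex algebraic subset of $(\fp,\ad Z)$, and $\fq\cap\fp$ is a real form of this space. So $\fb$ contains an element $Y$ of maximal rank. In tube type, we have $Z_*=0$ for such $Y$. Hence $Z\in[\fb,\fs]$ and $\pi Z=0$.
\end{proof}

The map $K\times_{H_K}(\fq\cap\fp)\to M_j$, $[k,Y]\mapsto k\exp(Y).o$, is a diffeomorphism (cf.\ \cite[Ch.\ IV]{Lo69}). The functional $\langle Z,\cdot\rangle$ integrates to a homomorphism $\chi:K\to\R$ which is trivial on $H_K$. So $\varphi(k\exp(Y).o):=\chi(k)$ defines a smooth function on $M_j$.

Every tangent vector of $M_j$ has the form $\xi=k\exp(Y).X$ with $k\in K$, $Y\in\fb$ and $X\in\fq$, where $X$ is unique up to $H_K$. Hence
\[m(\xi):=\min\nu(H_K.X),\qquad e(\xi):=d\varphi(\xi)-m(\xi)\]
are continuous and positively homogeneous functions on $TM_j$.

\begin{lem}\label{lem:time}
We have $e(\xi)\ge0$ for all vectors $\xi$ which are causal for $C_j$. There is $\delta>0$ such that $e(\xi)\ge\delta|\xi|$ for all causal vectors over a neighborhood of $o$.
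\end{lem}
\begin{proof}
For $R\in\fq\cap\fk$ and $Y'\in\fq\cap\fp$, the curve $k\exp(tR)\exp(Y+tY').o$ has the initial velocity $k\exp(Y).X$ with
\[X=\cosh(\ad Y)R+\frac{\sinh(\ad Y)}{\ad Y}Y'.\]
The first summand lies in $\fk$ and the second in $\fp$. Therefore $d\varphi(\xi)=\mu(R)=\mu_Y(X)$. For $X\in C_j$, Lemma \ref{lem:sl2}(a) gives $e(\xi)\ge(\mu_Y-\nu)(X)\ge0$.

The average of $\nu$ over $H_K$ is $\nu(Z)\mu$, so $e(X)\ge(1-\nu(Z))\mu(X)$ at the base point. By \eqref{eq:mu}, this is positive on $C_j\setminus\{0\}$. The second assertion follows by compactness.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{thm:order}]
By Proposition \ref{prop:reduce}, we may work in $(M',C')$. For a set $J$ of indices, let $\fq''$ be the sum of $\fz$, $\fc$ and the $\fq_l$ with $l\notin J$. We write $X=X''+\sum_{j\in J}X_j$ for the corresponding decomposition of $X\in\fq'$.

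\textbf{Step 1: The condition is sufficient.} Let $(\gamma_n)$ be a return sequence. Let $J$ be the set of those $j$ for which $\fs_j$ is non-Riemannian and the projections of the $\gamma_n$ to $M_j$ do not form a short sequence. By \eqref{eq:ncc}, these factors are elliptic.

Suppose that $J\ne\emptyset$. Then there are $\lambda$ and $c_j$ as in \eqref{eq:crit}. For $J\subset I$ this is the hypothesis. Otherwise we take $\lambda=0$, $c_j=1$ for one factor of tube type and $c_j=0$ for the others, using Lemma \ref{lem:sl2}(c). After averaging over the compact groups $\Ad(H_l)$ of the Riemannian factors, we may assume that $\lambda$ vanishes on the corresponding $\fq_l$. Let $\lambda_0$ be the function on $M'$ given by $\lambda$ on the flat factor $\fz\times\fc$.

Write a velocity vector of $\gamma_n$ as $\xi=g.X$ with $X\in C'$. For $j\in J$, we take the $j$-th component of $g$ of the form $k\exp(Y)$. For large $n$, the components in the remaining non-Riemannian factors can be taken in a fixed compact set. Since $C'$ is invariant under each of the groups $H_K$, we have $\lambda(X'')+\sum_{j\in J}c_jm_j(\xi_j)\ge0$. Hence
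\[\sum_{j\in J}c_je_j(\xi_j)\le\sum_{j\in J}c_j\,d\varphi_j(\xi_j)+d\lambda_0(\xi)+\mathrm{const}\sum_l|\xi_l|,\]
where $l$ runs over the non-Riemannian factors outside $J$. The integral of the right-hand side along $\gamma_n$ tends to $0$.

Choose $j\in J$ with $c_j>0$. By Lemma \ref{lem:time}, the part of the $j$-th projection of $\gamma_n$ lying in a fixed ball around $o$ has length tending to $0$. For large $n$, this projection therefore never leaves the ball. So these projections form a short sequence, contrary to $j\in J$.

Thus $J=\emptyset$. By averaging as before, we find $\lambda\in((C')^\star)^\circ$ which vanishes on the Riemannian factors. With invariant metrics on these and on the flat factor, we get
\[|\xi|\le\mathrm{const}\cdot\lambda(X)\le\mathrm{const}\cdot\Big(d\lambda_0(\xi)+\mathrm{const}\sum_l|\xi_l|\Big).\]
Integration shows that $(\gamma_n)$ is short.

\textbf{Step 2: The condition is necessary.} Suppose that it fails for $J$. Let $D\subset\fq''\times\R^J$ be the closure of
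\[\{(X'',s):X\in C',\ s_j\ge\nu_j(X_j)\text{ for all }j\in J\}.\]
A functional $(\lambda'',c)$ lies in $D^\star$ if and only if $c\geq0$ and $\lambda''+\sum_jc_j\nu_j\in(C')^\star$. By assumption, this forces $c=0$. Hence $\{0\}\times\R^J\subset D$.

Put $Z:=\sum_{j\in J}Z_j$, and let $t_0$ be so large that Lemma \ref{lem:sl2}(b) holds for all $j\in J$. There are $X^n\in C'$ and $s^n_j\ge\nu_j(X^n_j)$ with
\[(X^n)''\to0,\qquad s^n_j\to-2t_0-1 .\]
Averaging over the Cartan involutions, we may assume that $X^n_j\in\fk_j$ for $j\in J$.

For $Y\in\sum_{j\in J}\fb_j$, put $R:=\cosh(\ad Y)^{-1}X^n$. Then $e^{-\ad Y}R\in X^n+\fl^+$, and $R$ commutes with $Z$. By Lemma \ref{lem:sl2}(b) and the symmetry $g\mapsto\tau(g)^{-1}$ of $S$, all three factors of
\[\big(\exp(t_0Z)\exp Y\big)\big(\exp(-Y)\exp R\,\exp Y\big)\big(\exp(-Y)\exp(t_0Z)\big)=\exp(R+2t_0Z)\]
lie in $S$. Letting $Y$ tend to infinity along a regular ray, we get
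\[\exp\Big((X^n)''+\sum_{j\in J}\pi_jX_j^n+2t_0Z\Big)\in S .\]

By Theorem \ref{thm:irr}(b), we have $\pi_jX^n_j\in\nu_j(X^n_j)Z_j+[\fk_j,\fk_j]$. Let $K'$ be the compact connected group with Lie algebra $\sum_{j\in J}[\fk_j,\fk_j]$. Multiplying by $\exp\big(\sum_j(s^n_j-\nu_j(X^n_j))Z_j\big)\in S$, we find $k_n\in K'$ with
\[\exp\Big((X^n)''+\sum_{j\in J}(s^n_j+2t_0)Z_j\Big)k_n\in S .\]
In the limit, $\exp(-Z)k\in S$ for some $k\in K'$. Since $\exp Z\in S$, we have $k\in S$. By compactness, $k^{-1}$ is a limit of positive powers of $k$, so it lies in $S$ as well. Thus $\exp Z\in S\cap S^{-1}$. But $\exp Z\notin H$, because $\varphi_j(\exp(Z_j).o)=1$ for $j\in J$. Hence $(M',C')$ is not globally orderable.
\end{proof}

\begin{cor}
Suppose that $\fl$ has no simple ideal isomorphic to $\mathfrak{su}(p,q)$ with $1\le p<q$, to $\mathfrak{so}^*(4n+2)$, or to $\mathfrak e_{6(-14)}$. Then $(M,C)$ is globally orderable for every causal cone $C$. This applies in particular if $\g$ is solvable.
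\end{cor}
\begin{proof}
These are the hermitian simple Lie algebras of non-tube type, so $I=\emptyset$.
\end{proof}

\begin{example}
Let $\g=\mathfrak{su}(p,q)$ with $1\le p<q$, and let $\tau$ be complex conjugation. The space $\fa$ consists of the traceless matrices $i\,\mathrm{diag}(a_1,\dots,a_p,b_1,\dots,b_q)$, and
\[C_{\min}=\{a_k\ge0\ge b_l\text{ for all }k,l\},\qquad C_{\max}=\{a_k\ge b_l\text{ for all }k,l\}.\]
In terms of matrix units, we let $\fb$ be spanned by the elements $i(e_{k,p+k}-e_{p+k,k})$, $k\le p$. Then $\nu=\nu\circ\pr$ is a positive multiple of $-(b_{p+1}+\dots+b_q)$. Hence $C_B$ defines an order on the universal covering of $\mathrm{SU}(p,q)/\mathrm{SO}(p,q)$ if and only if the sum of any $q-p$ of the $b_l$ is non-positive on $B$. This holds for $C_{\min}$ and fails for $C_{\max}$, as it does for the group manifold (cf.\ \cite{Ol82}).
\end{example}

\end{document}
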